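# Finite-jet isometric immersions of pseudospherical surfaces: a dichotomy for all determined systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahouadji, Kamran and Tenenblat asked which equations describing pseudospherical surfaces admit local isometric immersions in $\mathbb R^3$ whose second fundamental form depends on a finite jet of the solution. Previous answers concern particular classes of equations with normalized 1-forms. We answer the question for every determined system in two independent variables, with arbitrary finite-jet 1-forms. Near a generic point, either all solutions give pieces of one fixed surface, or the asymptotic lines are characteristics and the system maps onto the sine-Gordon equation. We determine all second fundamental forms of each kind. Among the equations $u_{xt}=F(u,u_x)$, exactly three admit the second kind.

## 1. The problem and previous results

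An equation for $u(x,t)$ *describes pseudospherical surfaces* [CT] if there are 1-forms $\omega_i=f_{i1}dx+f_{i2}dt$, depending on a finite jet of $u$, which on solutions satisfy

$$d\omega_1=\omega_3\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_3,\qquad d\omega_3=\omega_1\wedge\omega_2\neq0. \tag{1}$$

The metric $I=\omega_1^2+\omega_2^2$ then has curvature $-1$. A local isometric immersion in $\mathbb R^3$ corresponds to a form $II=a\omega_1^2+2b\omega_1\omega_2+c\omega_2^2$ such that $\omega_{13}=a\omega_1+b\omega_2$ and $\omega_{23}=b\omega_1+c\omega_2$ satisfy

$$d\omega_{13}=\omega_3\wedge\omega_{23},\qquad d\omega_{23}=\omega_{13}\wedge\omega_3,\qquad ac-b^2=-1. \tag{2}$$

The question of [KKT1] is when $a,b,c$ can also depend on a finite jet of $u$. The best results I know of are the following.

* [KKT1] treats $u_t=F(u,u_x,u_{xx})$ and $u_{xt}=F(u,u_x)$, with the 1-forms of Chern–Tenenblat and Rabelo–Tenenblat, in which $f_{21}$ is constant. Except for sine-Gordon, finite-jet coefficients $a,b,c$ are *universal*: they depend only on $x,t$. The question is left open for all other classes.
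* [KKT2, KKT3] extend this to $u_t=F(u,\dots,\partial_x^ku)$, still with $f_{21}$ constant. See [DR, §2.3] for a 2026 account.
* [CO] treats $u_t=A(x,t,u)u_{xx}+B(x,t,u,u_x)$ and evolution equations in conservation law form.
* [CK] and [GS] prove universality for $u_t-u_{xxt}=\lambda u^ju_{xxx}+G(u,u_x,u_{xx})$, for $j=1$ and $j=2$ respectively. They assume that $f_{21},f_{31}$ are affine functions of $f_{11}$.
* [CCT] gives non-universal examples, including the short pulse equation.

These papers work through lists of equations and 1-forms. Here no list, normalization or bound on the order is assumed. The main new results are Theorems A, B and C and Corollary 1. Corollary 2 recovers and extends the universality theorems for evolution equations in [KKT1–3] and for Camassa–Holm type equations in [CK, GS].

## 2. Setting and results

### Determined systems

Consider a smooth system $\Delta^1=\dots=\Delta^\nu=0$ for $u^1,\dots,u^\nu$, in which $u^\beta$ is differentiated at most $n_\beta\ge1$ times. Write $u^\beta_{ij}=\partial_x^i\partial_t^ju^\beta$ and $N=\sum n_\beta$. The system is *determined* if at each of its points the degree $N$ form

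$$P(\zeta_1,\zeta_2)=\det\Big(\sum_{i+j=n_\beta}\frac{\partial\Delta^\alpha}{\partial u^\beta_{ij}}\,\zeta_1^i\zeta_2^j\Big)_{\alpha,\beta}$$

is not the zero polynomial. For a scalar equation, this says only that $\Delta$ has nonzero derivative with respect to some top-order variable.

Locally, after a linear change of $(x,t)$, we have $P(0,1)\ne0$, and the system can be solved as $u^\beta_{0n_\beta}=F^\beta$. Its infinite prolongation $\mathcal E$ then has coordinates

$$x,\quad t,\quad u^\beta_{ij}\qquad(i\ge0,\ 0\le j<n_\beta). \tag{3}$$

We use the following conventions.

* A *function* on an open subset of $\mathcal E$ is a smooth function of finitely many coordinates. All arguments are local, and we shrink to coordinate boxes as needed.
* Functions are *independent* at a point if their Jacobian with respect to all the coordinates has full rank there.
* $D_x,D_t$ are the total derivatives, and $df=D_xf\,dx+D_tf\,dt$. Forms are built from $dx,dt$.
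* Vector fields on $\mathcal E$ have the form $\alpha D_x+\beta D_t$. Such a field is *characteristic* where $P(\beta,-\alpha)=0$.
* A form is *pulled back by* $y=(y^1,y^2)$ if it is expressed in $dy^1,dy^2$ with coefficients that are functions of $y$.

An *immersion pair* is a pair $(I,II)$ satisfying (1) and (2) identically on an open subset of $\mathcal E$. This is how the problem is treated in the cited papers. For analytic systems it is equivalent, by Cauchy–Kovalevskaya, to (1) and (2) holding on all local solutions. We do not require that (1) imply the equation.

### The two types

Given an immersion pair, choose locally unit asymptotic fields $X,Y$ with $II(X,Y)>0$. Let $\theta_1,\theta_2$ be the dual forms, and let $\varphi\in(0,\pi)$ be the angle between $X$ and $Y$. The equation $ac-b^2=-1$ gives

$$I=\theta_1^2+2\cos\varphi\,\theta_1\theta_2+\theta_2^2,\qquad II=2\sin\varphi\,\theta_1\theta_2 . \tag{4}$$

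As in the classical theory of Chebyshev nets (Lemma 2),

$$d\theta_1=d\theta_2=0,\qquad [X,Y]=0,\qquad XY\varphi=\sin\varphi. \tag{5}$$

Put $p_k=X^k\varphi$ and $q_k=Y^k\varphi$.

**Definition.** The pair is **frozen** on $U$ if one of the following holds near each point of a dense open subset of $U$.

* **(F1)** $\theta_1+\beta\theta_2=d\sigma$ and $\varphi=\Phi(\sigma)$, for a function $\sigma$ and a constant $\beta$, where $\beta\Phi''=\sin\Phi$.
* **(F2)** $\theta_1=d\xi$, $\theta_2=d\tau$ and $\varphi=\Phi(\xi,\tau)$, for functions $\xi,\tau$, where $\Phi_{\xi\tau}=\sin\Phi$.

The pair is **of sine-Gordon type** on $U$ if, for every $n$, the functions $\varphi,p_1,\dots,p_n,q_1,\dots,q_n$ are independent on a dense open subset of $U$.

Along any solution, $\theta_1,\theta_2$ have local primitives $\xi,\tau$, and $\varphi_{\xi\tau}=\sin\varphi$. In the frozen case, for suitable primitives, the result is one fixed function, $\Phi(\xi+\beta\tau)$ or $\Phi(\xi,\tau)$. By Bonnet's theorem, **all solutions then give pieces of the same surface**, up to rigid motion. In the other case the map to sine-Gordon covers an open set of $n$-jets of sine-Gordon solutions, for every $n$.

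### Results

**Theorem A (dichotomy).** *Let $(I,II)$ be an immersion pair on an open set $U\subset\mathcal E$ of a determined system. Let $U_1$ be the open set where $\varphi,X\varphi,Y\varphi$ are independent, and let $U_0=U\setminus\overline{U_1}$. Then:*

1. *The pair is frozen on $U_0$.*
2. *The pair is of sine-Gordon type on $U_1$.*
3. *Both asymptotic directions are characteristic at every point of $U_1$.*

Frozen pairs are governed by the linear system $\operatorname{Hess}h=h\,I$, that is,

$$dh=h_1\omega_1+h_2\omega_2,\qquad dh_1=h\,\omega_1+h_2\omega_3,\qquad dh_2=h\,\omega_2-h_1\omega_3. \tag{L}$$

A solution of (L) always means a triple of finite-jet functions.

**Theorem B (all frozen pairs).** *Let $\omega_1,\omega_2,\omega_3$ satisfy (1).*

1. *If one of the following holds on some nonempty open set, then each of them holds on some nonempty open subset of it:*

   (i) *there is a frozen pair $(I,II)$;*

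   (ii) *(L) has a nonzero solution;*

   (iii) *after an orthogonal change of coframe,*
   $$\omega_1=dr,\quad \omega_2=G(r)\chi,\quad \omega_3=G'(r)\chi,\qquad d\chi=0,\quad G''=G>0. \tag{6}$$

2. *Suppose (6) holds on a connected open set $U$, and the conservation law $\chi$ is not exact on any nonempty open subset. Then the frozen pairs on $U$ are given exactly by the smooth solutions of*
   $$G^2b=\gamma,\qquad G^2(1+b^2+c^2)=\ell,\qquad ac-b^2=-1, \tag{7}$$
   *where $\gamma,\ell$ are constants.*

3. *Suppose (6) holds with $\chi=ds$. Then the frozen pairs are locally exactly the pullbacks by $(r,s)$ of local isometric immersions of the fixed metric $dr^2+G(r)^2ds^2$.*

Together these theorems answer the question of [KKT1].

**Corollary 1.** *For any determined system and any 1-forms satisfying (1), a finite-jet second fundamental form exists on some nonempty open set if and only if one of the following holds on some nonempty open set:*

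* *(L) has a nonzero solution;*
* *there are two commuting, pointwise linearly independent characteristic vector fields of unit length.*

*In the second case (4) defines such a form. For a given metric, a form of sine-Gordon type can take at most $N(N-1)$ values at each point.*

**Corollary 2.**

(a) *If there is at most one real characteristic direction at each point, every immersion pair is frozen. This applies to all elliptic systems, and to all evolution systems*
$$u_t=F(x,t,u,\dots,\partial_x^ku),\qquad u\in\mathbb R^\nu,\quad k\ge2,\quad \det\frac{\partial F}{\partial(\partial_x^ku)}\ne0. \tag{8}$$

(b) *For (8), suppose $f_{11},f_{21},f_{31}$ depend only on $(x,t,u)$. Then finite-jet coefficients $a,b,c$ are universal. If moreover $\partial(f_{11},f_{21},f_{31})/\partial u$ has rank at least $2$ everywhere, they do not exist.*

(c) *Let $m=u-u_{xx}$. For an equation $m_t+\lambda(u,u_x)m_x=Q(u,u_x,m)$ with 1-forms $\omega_i=f_i(m)(dx-\lambda\,dt)+g_i(u,u_x)\,dt$, finite-jet coefficients $a,b,c$ are universal.*

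The 1-forms for evolution equations in [KKT1–3] satisfy the first hypothesis of (b). Those in [CK, GS] have the form in (c).

The hypothesis on the $f_{i1}$ in (b) cannot be dropped. For KdV, $u_t=u_{xxx}+6uu_x$, take $r=u$, $G=e^r$ and $\chi=u\,dx+(u_{xx}+3u^2)dt$ in (6). Then $b=0$, $c=\sqrt{\ell e^{-2u}-1}$, $a=-1/c$ solve (2), and the mean curvature depends on $u$. So for arbitrary 1-forms, "universal" has to be replaced by "frozen".

**Theorem C (hyperbolic equations).**

1. *For $u_{xt}=F(x,t,u,u_x,u_t)$, every pair of sine-Gordon type locally has, up to exchanging $X$ and $Y$,*
$$\theta_1=A(x)\,dx,\qquad\theta_2=B(t)\,dt,\qquad\varphi=\varphi(x,t,u,u_x,u_t).$$
2. *An equation $u_{xt}=F(u,u_x)$ admits a pair of sine-Gordon type on some open set if and only if, on some open set, rescaling $x,t$ and changing $u$ affinely brings it to one of*
$$u_{xt}=\sin u,\qquad u_{xt}=u\sqrt{1-u_x^2},\qquad u_{xt}=\sin u\,\sqrt{1-u_x^2}. \tag{9}$$

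*For every other equation $u_{xt}=F(u,u_x)$, every immersion pair is frozen, whatever the 1-forms.*

The last two equations in (9) lie outside the list treated in [KKT1]. They and their substitutions into sine-Gordon are known (see [MS]), and autonomous first-order substitutions were classified in [KPZ]. What is new is that immersion pairs of arbitrary order reduce to first-order substitutions, so that the list is complete.

## 3. Three lemmas

**Lemma 1.**

(a) *If $df=0$, then $f$ is locally constant.*

(b) *Let $V$ be a vector field that is not characteristic at a point. Let $g_0,g_1,\dots$ be functions on a neighbourhood of that point such that each $Vg_k$, $k\geq1$, is a function of $g_0,\dots,g_{k-1}$. Then near that point all the $g_k$ depend on a single finite set of coordinates.*

*Proof.* Use the coordinates (3).

(a) Suppose $f$ depends on some $u^\beta_{ij}$, and take $i$ maximal. Then $0=\partial(D_xf)/\partial u^\beta_{i+1,j}=\partial f/\partial u^\beta_{ij}$, a contradiction. So $f=f(x,t)$, and $f$ is locally constant.

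(b) Give $u^\beta_{ij}$ the weight $i+j-n_\beta$, and give $x,t$ the weight $-1$. For $l\ge0$ there are $N$ coordinates of weight $l$. They form a vector $v_l$ indexed by $(\beta,j)$, and

$$D_xv_l=v_{l+1},\qquad D_tv_l=Mv_{l+1}+(\text{a function of coordinates of weight}\le l).$$

Here $(Mv)_{\beta,j}=v_{\beta,j+1}$ for $j<n_\beta-1$, and $(Mv)_{\beta,n_\beta-1}=(\partial F^\beta/\partial v_0)\,v$.

An eigenvector of $M$ with eigenvalue $\mu$ has $v_{\beta,j}=\mu^jv_{\beta,0}$. The remaining equations have a nonzero solution exactly when $P(1,\mu)=0$. Hence, if $V=\alpha_1D_x+\alpha_2D_t$, the matrix $\alpha_1\mathrm{Id}+\alpha_2M$ is invertible on a box around the given point.

Let $w\ge0$ bound the weights of the coordinates occurring in $\alpha_1,\alpha_2,g_0$. Suppose $Vf$ involves only weights $\le w$, and $f$ involves only weights $\le l$, where $l>w$. Then

$$0=\frac{\partial(Vf)}{\partial v_{l+1}}=\frac{\partial f}{\partial v_l}\,(\alpha_1\mathrm{Id}+\alpha_2M),$$

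so $f$ does not depend on $v_l$. Repeating this, $f$ involves only weights $\le w$. By induction this holds for every $g_k$. ∎

**Lemma 2.** *Let $\theta_1\wedge\theta_2\neq0$, let $X,Y$ be the dual fields, let $0<\varphi<\pi$, and define $I,II$ by (4).*

(a) *If $(I,II)$ is an immersion pair, then $d\theta_1=d\theta_2=0$, or equivalently $[X,Y]=0$.*

(b) *If $d\theta_1=d\theta_2=0$, then $I$ comes from forms satisfying (1) if and only if $XY\varphi=\sin\varphi$. In that case $(I,II)$ is an immersion pair.*

*Proof.* Equations (1) and (2) are invariant under orthogonal changes of coframe, with $\omega_3$ transforming as the connection form. So take

$$\omega_1=\theta_1+\cos\varphi\,\theta_2,\qquad\omega_2=\sin\varphi\,\theta_2.$$

Then $(a,b,c)=(0,1,-2\cot\varphi)$, so $\omega_{13}=\omega_2$ and $\omega_{23}=\theta_1-\cos\varphi\,\theta_2$.

(a) We have $2\,d\theta_1=d\omega_1+d\omega_{23}=\omega_3\wedge\omega_2+\omega_2\wedge\omega_3=0$. By symmetry $d\theta_2=0$.

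(b) The first two equations of (1) are equivalent to $\omega_3=-(X\varphi)\theta_1$. The third then reads $YX\varphi=\sin\varphi$. The two sides of the first equation of (2) both equal $\cos\varphi\,(X\varphi)\,\theta_1\wedge\theta_2$. Those of the second both equal $\sin\varphi\,(X\varphi)\,\theta_1\wedge\theta_2$. ∎

By (5), $\varphi$ is not constant on any open set. Also, for $k\ge1$,

$$Yp_k=X^{k-1}\sin\varphi,\qquad Xq_k=Y^{k-1}\sin\varphi. \tag{10}$$

These are functions of $\varphi,p_1,\dots,p_{k-1}$ and of $\varphi,q_1,\dots,q_{k-1}$, respectively.

The next lemma is a form of Lie's classical theorem that sine-Gordon is not Darboux integrable. Its proof uses the generators of the characteristic Lie algebra of that equation, in the sense of Shabat.

**Lemma 3.** *Let $n\ge1$, and let $J$ be a finite, possibly empty, list of functions with $YJ=0$. Suppose that on an open set the functions $y=(J,\varphi,p_1,\dots,p_{n-1})$ are independent and $p_n=f(y)$. Then $q_1$ is a function of $y$ on some nonempty open subset.*

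*Proof.* Write $X^ke^{i\varphi}=B_ke^{i\varphi}$. Then $B_0=1$. For $k\ge1$, $B_k$ is a polynomial in $p_1,\dots,p_k$, equal to $ip_k$ plus terms that are at least quadratic. It is homogeneous of degree $k$ if we set $\deg p_j=j$.

Applying $Y$ to $p_n=f(y)$ and using (10) gives

$$\operatorname{Im}\big(e^{i\varphi}W\big)=f_\varphi\,q_1,\qquad W=B_{n-1}-\sum_{k=1}^{n-1}f_{p_k}B_{k-1}.$$

If $f_\varphi\ne0$ somewhere, we are done.

Suppose $f_\varphi\equiv0$. Then $W$ does not depend on $\varphi$. Since the components of $y$ are independent, $W=0$. Fix the value of $J$, and regard $p_1,\dots,p_n$ as coordinates on $\mathbb R^n$. The identity $W=0$ says that, on an open set, $p_n-f$ is annihilated by the real polynomial vector fields $Z_1,Z_2$ defined by

$$Z_1+iZ_2=\sum_{k=1}^nB_{k-1}\,\partial_{p_k}.$$

Put $T_1=Z_1$ and $T_{k+1}=[T_k,Z_2]$. These fields also annihilate $p_n-f$.

We have $Z_1(0)=\partial_{p_1}$. The field $Z_2$ vanishes at $0$ and has linear part $\sum_{k\ge2}p_{k-1}\partial_{p_k}$. By induction, $T_k(0)=\partial_{p_k}$ for $k\le n$.

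Both $Z_1$ and $Z_2$ lower the degree by one, so $T_n$ lowers it by $n$. Its $\partial_{p_j}$-coefficient is therefore a homogeneous polynomial of degree $j-n$, which is zero for $j<n$ and constant for $j=n$. Thus $T_n=\partial_{p_n}$ everywhere. This gives $T_n(p_n-f)=1$, a contradiction. ∎

## 4. Proof of Theorem A

Let $S_{n,m}=(\varphi,p_1,\dots,p_n,q_1,\dots,q_m)$.

**Claim.** *If some $S_{n,m}$ is dependent at every point of a nonempty open set $W$, then (F1) or (F2) holds on a nonempty open subset of $W$.*

*Step 1: a finite list closed under $X$ and $Y$.* Choose $n+m$ minimal such that $S_{n,m}$ is dependent throughout some nonempty open $V\subset W$. Since $\varphi$ is not constant on any open set, $n+m\ge1$. Exchanging $X$ and $Y$ if necessary, assume $n\ge1$. This exchange preserves (F1) and (F2), because $\beta\neq0$ in (F1).

By minimality we can shrink $V$ so that $y=S_{n-1,m}$ is independent and $p_n$ is a function of $y$. By (10), all components of $Xy$ and $Yy$ are then functions of $y$, except possibly $q_{m+1}$.

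If $m=0$, Lemma 3 shows that $q_1$ is a function of $y$ after shrinking $V$.

If $m\ge1$, minimality lets us shrink $V$ so that $S_{n,m-1}$ is also independent and $q_m=g(S_{n,m-1})$. Applying $Y$ shows that $q_{m+1}$ is a function of $S_{n,m}$, hence of $y$.

In both cases the submersion $y:V\to\mathbb R^e$, where $e=n+m$, projects $X,Y$ to commuting vector fields $\bar X,\bar Y$ on $y(V)$.

*Step 2: $e\le2$.* Shrink $V$ so that $\bar X,\bar Y$ span a distribution of constant rank. This distribution is involutive. If its rank were less than $e$, Frobenius' theorem would give a local first integral $\kappa$ with nonzero gradient. Then $\kappa(y)$ would contradict Lemma 1(a). So the rank equals $e$, and $e\in\{1,2\}$.

If $e=2$, choose local coordinates $\xi,\tau$ with $\bar X=\partial_\xi$ and $\bar Y=\partial_\tau$. This gives (F2).

If $e=1$, then $y=\varphi$, and $\bar X\not\equiv0$ because $YX\varphi\neq0$. Choose a local coordinate $\sigma$ with $\bar X=\partial_\sigma$. Commutativity gives $\bar Y=\beta\partial_\sigma$ with $\beta$ constant. This gives (F1), and the Claim is proved.

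Part 1 follows by applying the Claim to $S_{1,1}$ on each open subset of $U_0$.

Under (F1) or (F2), the functions $\varphi,p_1,q_1$ depend on at most two functions. So neither condition holds on an open subset of $U_1$. By the Claim, the open set where $S_{n,n}$ is independent is dense in $U_1$. This proves part 2.

Finally, suppose $Y$ is not characteristic at a point of $U_1$. By (10) and Lemma 1(b), near that point all of $\varphi,p_1,p_2,\dots$ depend on one finite set of coordinates. This contradicts part 2. The same argument applies to $X$, which proves part 3. ∎

## 5. Proofs of Theorem B and the corollaries

System (L) is invariant under orthogonal changes of coframe, with $(h_1,h_2)$ transforming as the components of $dh$. For two solutions, direct differentiation and Lemma 1(a) show that

$$h_1\tilde h_1+h_2\tilde h_2-h\tilde h\quad\text{is locally constant.} \tag{11}$$

Under (6), the triple $(h,h_1,h_2)=(G',G,0)$ solves (L). Since $G''>0$, the function $r$ is a function of this $h$.

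**Lemma 4.** *Locally the following hold.*

(a) *Under (F1), the metric has a representation (6), with data $\tilde r,\tilde G,\tilde\chi$, in which the coefficients of $II$ are functions of $\tilde r$.*

(b) *Under (F2), system (L) has solutions $\tilde h,\hat h$ with $d\tilde h\wedge d\hat h\neq0$ such that $I$ and $II$ are pulled back by $(\tilde h,\hat h)$.*

*Proof.* (a) In the closed coframe $d\sigma,\theta_2$, all coefficients of $I$ and $II$ are functions of $\sigma$. Complete the square:

$$I=E(\sigma)^2d\sigma^2+\tilde G^2\big(\theta_2+k(\sigma)d\sigma\big)^2,$$

where $E,\tilde G$ are positive functions of $\sigma$. Put $\tilde r=\int E\,d\sigma$ and $\tilde\chi=\theta_2+k\,d\sigma$, and regard $\tilde G$ as a function of $\tilde r$. Then $d\tilde\chi=0$, and (1) gives $\omega_3=\tilde G'\tilde\chi$ and $\tilde G''=\tilde G$.

(b) The pair is pulled back by $(\xi,\tau)$ from a fixed surface. That surface is locally isometric to the hyperboloid model of the hyperbolic plane. The two spatial coordinates of the hyperboloid satisfy $\operatorname{Hess}h=hI$ and form a coordinate system. Pull them back. ∎

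**Proof of Theorem B.** We first solve (2) in the coframe (6) when $a,b,c$ are functions of $r$. The two differential equations in (2) become

$$(bG)'+bG'=0,\qquad (cG)'=aG'.$$

The first says that $G^2b$ is constant. Given this and $ac-b^2=-1$, we have

$$\big(G^2(1+b^2+c^2)\big)'=2cG\,\big((cG)'-aG'\big).$$

So (2) implies (7).

Conversely, let $a,b,c$ be smooth solutions of (7). If $c$ vanished on an open set, then $b^2=1$ there and $G$ would be constant, which is impossible. So $c\ne0$ on a dense open set. There $a,b,c$ are locally functions of $r$ and satisfy (2). By continuity (2) holds everywhere. On that dense set $\varphi,X\varphi,Y\varphi$ are locally functions of $r$, so the pair is frozen by Theorem A.

*Part 1.* Lemma 4 gives (i)⇒(ii). For (iii)⇒(i), solve (7) locally with $\gamma=0$ and $\ell$ large.

For (ii)⇒(iii), note that if $h_1=h_2=0$ on an open set, then $h=0$ there. So on some open set we can rotate the coframe to get $h_2=0$ and $h_1>0$. Then (L) reads

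$$d(h_1\pm h)=\pm(h_1\pm h)\,\omega_1,\qquad h_1\omega_3=h\,\omega_2.$$

Locally one of $h_1\pm h$ is positive, and taking its logarithm shows that $\omega_1=dr$. By Lemma 1(a), both $e^{\mp r}(h_1\pm h)$ are constant. Hence $h_1=G(r)$ and $h=G'(r)$, with $G''=G$. Finally, (1) shows that $\chi=\omega_2/G$ is closed. This is (6).

*Parts 2 and 3.* Assume (6), and let $\tilde h$ be any local solution of (L). We show that, near each point of a dense open subset of its domain,

$$\tilde h\text{ is a function of }r,\quad\text{or}\quad\chi=ds\text{ and }\tilde h\text{ is a function of }(r,s). \tag{12}$$

On an open set where $\tilde h_2\equiv0$, both $e^{\mp r}(\tilde h_1\pm\tilde h)$ are locally constant. This gives the first alternative.

Where $\tilde h_2\ne0$, put $y=(G'(r),\tilde h)$. Then $dy^1\wedge dy^2\ne0$. By (11), the inner product of $dy^i$ and $dy^j$ is $y^iy^j$ plus a constant. So $I$ is pulled back by $y$. So is $r$, and therefore so is $\chi$. The corresponding form on the $y$-plane is closed, hence locally equal to $ds$. Since $r,s$ are local coordinates on that plane, the second alternative holds.

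Now let $(I,II)$ be frozen, and apply (12) to the solutions of (L) provided by Lemma 4.

Suppose $\chi$ is nowhere exact. Then (F2) is impossible, since $d\tilde h\wedge d\hat h\neq0$. Under (F1), $\tilde r$ is a function of $r$, so $d\tilde r=\pm dr$, and $a,b,c$ are functions of $r$. Thus $G^2b$ and $G^2(1+b^2+c^2)$ are locally constant on a dense open set. By continuity of their derivatives, they are constant on $U$. This proves part 2.

Suppose $\chi=ds$. By Lemma 1(a), $s$ is locally unique up to a constant. Under (F2), $II$ is pulled back by $(\tilde h,\hat h)$, hence by $(r,s)$. Under (F1), $\tilde r$ is a function of $(r,s)$. So the orthonormal coframe $d\tilde r,\tilde G\tilde\chi$ is pulled back by $(r,s)$, and so is $II$. This extends from a dense set to all points by continuity, since $(r,s)$ is a submersion.

Conversely, if $II$ is pulled back by $(r,s)$, then $\varphi,X\varphi,Y\varphi$ are functions of $(r,s)$. The pair is then frozen by Theorem A. ∎

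**Proof of Corollary 1.** Necessity follows from Theorems A and B and from (5). Sufficiency follows from Theorem B and Lemma 2(b). There are at most $N$ real characteristic directions at a point. A form with $ac-b^2=-1$ is determined up to sign by its two null directions. This gives at most $2\binom N2$ values. ∎

**Proof of Corollary 2.** (a) This follows from Theorem A. For (8), $P$ is a nonzero multiple of $\zeta_1^k$.

For (b) and (c) we use the following consequence of Lemma 4: *if the components of all local solutions of (L) depend only on $x,t$, then every frozen pair has universal $a,b,c$.*

Indeed, under (F2), the coefficients $a,b,c$ are functions of the components of $\tilde h$ and $\hat h$. Under (F1), put $\tilde h=\tilde G'(\tilde r)$. The coefficients of $II$ in the adapted coframe are functions of $\tilde h$, and the rotation to the given coframe is determined by $(\tilde h_1,\tilde h_2)$. So the derivatives of $a,b,c$ in the jet variables vanish on a dense set, hence everywhere.

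(b) Use the coordinates $x,t,u,u_x,u_{xx},\dots$. A solution $\mathbf h=(h,h_1,h_2)$ of (L) satisfies $D_x\mathbf h=C(x,t,u)\mathbf h$ for a matrix $C$. If $\mathbf h$ depended on $\partial_x^lu$, with $l\ge0$ maximal, differentiating with respect to $\partial_x^{l+1}u$ would give a contradiction. So $\mathbf h=\mathbf h(x,t)$, and universality follows from (a).

Now differentiate $D_x\mathbf h=C\mathbf h$ with respect to $u^\beta$. Where $\mathbf h\ne0$, this shows that $\partial_{u^\beta}(f_{11},f_{21},f_{31})$ is proportional to $(-h_2,h_1,h)$. So the rank is at most $1$ there. If the rank is at least $2$, then (L) has no nonzero solution, and no pair exists.

(c) Put $v=u_x$ and $T=D_t+\lambda D_x$. The characteristic directions are $D_x$ and $T$, and $\omega_i(D_x)=f_i$, $\omega_i(T)=g_i$. Use the coordinates

$$x,\quad t,\quad m_k=D_x^km,\quad u_j=D_t^ju,\quad v_j=D_t^jv\qquad(j,k\ge0).$$

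We have $D_xu=v$ and $D_xv=u-m$. Each $Tm_k$ is a function of $u,v,m_0,\dots,m_k$. If $f$ involves $u_i,v_i$ only for $i\le j$, then so does $D_xf$, and

$$\partial(Tf)/\partial u_{j+1}=f_{u_j},\qquad\partial(Tf)/\partial v_{j+1}=f_{v_j}. \tag{13}$$

By (13), the $T$-component of (L) forces $\mathbf h$ to be independent of all $u_j,v_j$. The $D_x$-component then forces $\mathbf h=\mathbf h(x,t)$, as in (b). So frozen pairs are universal.

It remains to exclude pairs of sine-Gordon type. We use this observation:

(†) If $\kappa=\kappa(u,v)$ and $D_x\kappa=\kappa_uv+\kappa_v(u-m)$ depends only on $m$, then $\kappa$ is constant.

To see this, note that the coefficient of $m$ shows $\kappa_v$ is constant. Differentiating in $v$ gives $\kappa_u=0$, and differentiating in $u$ then gives $\kappa_v=0$.

For a pair of sine-Gordon type, Theorem A gives, up to exchange,

$$X=D_x/A(m),\qquad Y=T/B(u,v),\qquad\varphi=\alpha(u,v)+\beta(m).$$

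Since $Tp_1=B\sin\varphi$, (13) shows that $p_1=(D_x\alpha+\beta'm_1)/A$ does not depend on $u,v$. By (†), $\alpha$ is constant. Then $q_1=\beta'Q/B$ is a function of $u,v,m$, and $D_xq_1=A\sin\varphi$ depends only on $m$. The coefficient of $m_1$ shows that $q_1$ does not depend on $m$. By (†), $q_1$ is constant. Hence $\sin\varphi=0$, a contradiction. ∎

## 6. Proof of Theorem C

Use the coordinates $x,t$, $z_k=\partial_x^ku$ for $k\ge0$, and $w_k=\partial_t^ku$ for $k\ge1$. For $k\geq 1$:

* $D_tz_k=D_x^{k-1}F$ involves only $x,t,z_0,\dots,z_k,w_1$. It does not involve $w_1$ if $F_{u_t}\equiv0$.
* $D_xw_k=D_t^{k-1}F$ involves only $x,t,z_0,z_1,w_1,\dots,w_k$.

Looking at the highest $w_j$ in a function $f$ gives, for each $m\ge1$:

$$\text{if $D_tf$ is free of $w_j$ for all $j>m$, then $f$ is free of $w_j$ for all $j\ge m$.} \tag{14}$$

Consider a pair of sine-Gordon type. By Theorem A we may write $\theta_1=A\,dx$ and $\theta_2=B\,dt$. By (5), $D_tA=0$ and $D_xB=0$.

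### Step 1: $A=A(x)$ and $B=B(t)$

By (14), $A$ involves no $w_j$. Suppose $A$ depends on $z_l$, with $l\ge0$ maximal, and restrict to an open set where $A_{z_l}\ne0$. The functions $J_j=D_x^jA$ satisfy $YJ_j=0$. They are independent, because the highest variable in $J_j$ is $z_{l+j}$ and $\partial J_j/\partial z_{l+j}=A_{z_l}$.

Let $L\ge1$ bound the orders of $A$ and $\varphi$. The $2k+2$ functions $J_0,\dots,J_k,\varphi,p_1,\dots,p_k$ involve only the $k+2L+3$ variables

$$x,\ t,\ z_0,\dots,z_{L+k},\ w_1,\dots,w_L.$$

They are therefore dependent when $k>2L+1$. Fix such a $k$, and put $J=(J_0,\dots,J_k)$.

Let $n\ge0$ be minimal such that $(J,\varphi,p_1,\dots,p_n)$ is dependent throughout some nonempty open set. If $n=0$, then locally $\varphi=f(J)$. So $Y\varphi=0$, contrary to (5).

If $n\ge1$, Lemma 3 applies after shrinking. It shows that $q_1$ is a function of $y=(J,\varphi,p_1,\dots,p_{n-1})$ on an open set. By (10), $Y$ then preserves the functions of $y$. So all the $q_j$ are functions of the finite list $y$, which is impossible for a pair of sine-Gordon type.

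Thus $A=A(x,t)$, and $D_tA=0$ gives $A=A(x)$. By symmetry, $B=B(t)$.

### Step 2: $\varphi$ has order at most one

The argument rests on the fact that a circle contains no line segment. It is in the spirit of the ruled-manifold criterion of Sluis and Rouchon in control theory.

Suppose $\varphi$ depends on $w_m$, with $m$ maximal. Suppose also that either $m\ge2$, or $m=1$ and $F_{u_t}\equiv0$. By (10),

$$D_tp_1=B\sin\varphi,\qquad D_tp_2=Bp_1\cos\varphi .$$

By (14), first $p_1$ and then $p_2$ are free of $w_j$ for all $j\ge m$. Under our assumption on $m$, it follows that $D_tp_1$ and $D_tp_2$ are affine in $w_m$.

On the dense open set where $p_1\ne0$, the point $(\cos\varphi,\sin\varphi)$ is therefore an affine function of $w_m$ with values in the unit circle. So it is constant in $w_m$, a contradiction.

Exchanging $x$ and $t$ shows that $\varphi$ is also free of $z_k$ for $k\geq2$. This proves part 1. It also shows that $\varphi=\varphi(x,t,u,z)$, with $z=u_x$, when $F=F(u,z)$.

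### Step 3: necessity in part 2

Put $\mu=A(x)B(t)\ne0$. The equation $D_xD_t\varphi=\mu\sin\varphi$ reads

$$(D_x\varphi_u)\,w_1+\varphi_uF+D_x(\varphi_t+\varphi_zF)=\mu\sin\varphi .$$

The coefficient of $w_1$ gives $\varphi=k(t)u+\psi(x,t,z)$. The coefficient of $z_2$ shows that $\psi_t+\psi_zF$ does not depend on $z$. Thus

$$\psi_t+\psi_zF=S(x,t,u), \tag{15}$$

$$kF+S_x+(S_u+k')z=\mu\sin(ku+\psi). \tag{16}$$

Shrink the domain so that each of $k$, $\psi_z$, $F_u$ vanishes either identically or nowhere. The functions $k$ and $\psi_z$ do not both vanish, since otherwise $\varphi,p_1,q_1$ would depend only on $x,t$.

Also $F_u\ne0$. Otherwise (15) gives $S_u=0$, the $u$-derivative of (16) gives $k=0$, and then (16) gives $\psi_z=0$.

We use an elementary fact:

(∗) Let $g(y)=C\sin(\kappa y+\delta)$, where $C\neq0$, $\kappa\ne0$ and $\delta$ depend smoothly on parameters. If $g$ does not depend on the parameters, then $C,\kappa,\delta$ are locally constant.

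This follows from $g''=-\kappa^2g$ and $g^2+(g'/\kappa)^2=C^2$.

**Case 1: $\psi_z\equiv0$.** Then $k\neq0$ and $S=\psi_t$. The $u$-derivative of (16) gives $F_u=\mu\cos(ku+\psi)$. By (∗), $\mu,k,\psi$ are constant. So $kF=\mu\sin(ku+\psi)$, which reduces to the first equation of (9).

Now suppose $\psi_z\ne0$. By (15), $\psi_zF_u=S_u$. Fixing one value of $u$ shows that $\psi_z=\rho(x,t)/R(z)$, with $\rho,R$ nonvanishing. Then $S_u/\rho=F_u/R$ is a function of $(x,t,u)$ and also of $(u,z)$. So it is a nonvanishing function $g(u)$. Hence

$$\psi=\rho\,Z(z)+\psi_0(x,t),\qquad Z'=1/R,\qquad S_u=\rho g,\qquad F_u=gR.$$

The $u$-derivative of (16) is

$$(kR+\rho_x)\,g+\rho z\,g'=\mu k\cos(ku+\psi). \tag{17}$$

**Case 2: $\psi_z\neq0$ and $k\equiv0$.** By (17), $g$ is constant. The $z$-derivative of (16) gives $gR=\mu\cos(\rho Z+\psi_0)$. By (∗), with $y=Z(z)$, the functions $\mu,\rho,\psi_0$ are constant.

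By (15), $S=\rho F/R$ does not depend on $x,t$. It is therefore an affine function of $u$ with slope $\rho g\neq0$. Equation (16) gives $\rho gz=\mu\sin\psi$. For $\tilde u=S(u)$ we obtain

$$\tilde u_x=\mu\sin\psi,\qquad\tilde u_{xt}=\mu\,\tilde u\cos\psi .$$

Rescaling $x$, and changing the sign of $t$ if $\cos\psi<0$, gives the second equation of (9).

**Case 3: $\psi_z\ne0$ and $k\ne0$.** Fix $x,t$ and let $z$ vary. As functions of $u$, the right sides of (17) span the two-dimensional space $\langle\cos ku,\sin ku\rangle$. This space must therefore equal $\langle g,g'\rangle$. So $g''=-k^2g$, and $k$ is constant.

Translate $u$, and multiply $\rho,R$ by a common constant, so that $g=\cos ku$. The coefficient of $\sin ku$ in (17) gives

$$z=(\mu/\rho)\sin(\rho Z+\psi_0).$$

By (∗), $\mu,\rho,\psi_0$ are constant. As in Case 2, $S_x=0$. Equation (16) now gives

$$kF=\mu\sin(ku+\psi)-\rho z\cos ku=\mu\sin ku\,\cos\psi,\qquad\text{where }\ \sin\psi=\rho z/\mu.$$

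Rescaling $u,x,t$ gives the third equation of (9).

### Step 4: sufficiency in part 2

Take $\theta_1=dx$ and $\theta_2=dt$. For the three equations of (9), take respectively

$$\varphi=u,\qquad\varphi=\arcsin u_x,\qquad\varphi=u+\arcsin u_x,$$

on the set where $0<\varphi<\pi$, with $|u_x|<1$ in the last two cases. On the equation, $D_t\varphi$ equals

$$q=u_t,\qquad q=u,\qquad q=u_t+\sin u,$$

respectively. In each case $D_xq=\sin\varphi$. By Lemma 2, (4) is an immersion pair.

The functions $\varphi,D_x\varphi,q$ are independent. This is clear in the first case. In the other two, $\varphi$ and $q$ are independent functions of order at most one, while $D_x\varphi$ has nonzero derivative in $u_{xx}$. By Theorem A the pair is of sine-Gordon type.

The last assertion of Theorem C follows from part 2 and Theorem A. ∎

**Remark.** These three equations also describe pseudospherical surfaces in the stricter sense that (1) is *equivalent* to the equation. For

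$$\omega_1=dt+\cos\varphi\,dx,\qquad\omega_2=\sin\varphi\,dx,\qquad\omega_3=-q\,dt,$$

system (1) reduces to $\varphi_t=q$ and $q_x=\sin\varphi$.
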